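\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{}{\hspace*{\fill}$\triangle$\par\vspace{2mm}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\step}[2]{\par\medskip\textbf{#1:} \emph{#2}\par\smallskip}

\title{\textbf{Hamilton cycles in line graphs\\of highly cyclically
    connected graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Thomassen conjectured that 4-connected line graphs are hamiltonian.
  We prove this for the line graph of any graph of minimum degree at
  least 3 and large cyclic edge-connectivity, unless the graph
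  contains a large ball consisting entirely of vertices of degree 3.
  In particular, for such graphs, the case of the conjecture where the
  line graph has minimum degree at least 5 is true. The proportion of
  vertices of degree 3 may be arbitrarily close to 1, and no
  topological or expansion condition is needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How well connected does a graph $G$ have to be before its line graph
$L(G)$ is forced to be hamiltonian? If $G$ is 4-edge-connected, then
it has two edge-disjoint spanning trees, and these yield a spanning
closed trail~\cite{Jae} and hence a Hamilton cycle in $L(G)$. This
argument breaks down when $G$ has many vertices of degree 3. The
following conjecture~\cite{Tho} predicts that such vertices do no harm
in themselves.

\begin{conjecture}[Thomassen]\label{conj:t}
  All 4-connected line graphs are hamiltonian.
\end{conjecture}

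Many equivalent forms are collected in the survey~\cite{BRV}. One of
them is the Dominating Cycle Conjecture on cyclically 4-edge-connected
cubic graphs~\cite{FJ}. The conjecture is open even for line graphs of
minimum degree at least 5, a case which would follow from Bondy's
conjecture on long cycles in cubic graphs~\cite{CCOVY}.

Zhan~\cite{Zha} proved the conjecture for 7-connected line graphs, and
Kaiser and Vr\'ana~\cite{KV} strengthened this as follows.

\begin{theorem}[Kaiser and Vr\'ana]\label{t:kv}
  A 5-connected line graph is hamiltonian if its minimum degree is at
  least 6.
\end{theorem}

Related results, which assume higher essential connectivity, appear
in~\cite{GLY,KV9}. All these theorems use a counting argument that
needs the vertices of degree 3 in $G$ to be offset by vertices of
degree at least 5. They do not apply to a bipartite graph with degrees
3 on one side and 4 on the other, however large its cyclic
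edge-connectivity may be. The conjecture is also known under
structural restrictions on $G$, such as planarity~\cite{Lai} or
claw-freeness~\cite{Kri}.

We call a graph \emph{cyclically $K$-edge-connected} if it has at
least $K$ edges and any two vertex-disjoint cycles can only be
separated by removing at least $K$ edges. A closed trail is
\emph{dominating} if it visits an end of every edge. Our main result
is the following.

\begin{theorem}\label{t:main}
  For every $R$ there is $K$ with the following property. Let $G$ be a
  cyclically $K$-edge-connected graph of minimum degree at least 3 in
  which every vertex is within distance $R$ of a vertex of degree at
  least 4. Then $G$ has a dominating closed trail, and $L(G)$ is
  hamiltonian.
\end{theorem}

The case $R=1$ gives the version of Conjecture~\ref{conj:t} with
minimum degree 5 for large cyclic edge-connectivity. It covers the
bipartite graphs mentioned above.

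\begin{corollary}\label{c:five}
  There is $K$ such that, for every cyclically $K$-edge-connected
  graph $G$ of minimum degree at least 3, the graph $L(G)$ is
  hamiltonian whenever its minimum degree is at least 5.
\end{corollary}

For large $R$, the graph $G$ can be nearly cubic.

\begin{corollary}\label{c:cubic}
  For every $R$ there is $K$ with the following property. If $G$ is a
  cyclically $K$-edge-connected cubic graph and $F$ is any matching
  that comes within distance $R$ of every vertex, then $G/F$ has a
  dominating closed trail.
\end{corollary}

Theorem~\ref{t:main} falls short of Conjecture~\ref{conj:t} in two
respects: $K$ is very large, and cubic graphs themselves are excluded.
It does not imply Theorem~\ref{t:kv}, nor does it settle the case of
all 5-connected line graphs.

As in~\cite{Jae,KV}, some edges provide connectivity and others
correct the parities of degrees. There, both tasks are performed by
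spanning structures, and our graphs have too few edges for that. We
instead set aside a very sparse subgraph, the \emph{frame}. Local
random modifications produce a dominating subgraph that has even
degrees off the frame and whose components all meet the frame many
times. Both tasks are then carried out inside the frame. One of our
tools is a selection lemma in the spirit of Aharoni and
Berger~\cite{AB}, proved by adapting the exchange argument of
Haxell~\cite{Hax}. Another is a packing theorem of Garamv\"olgyi,
Jord\'an, Kir\'aly and Vill\'anyi~\cite{GJKV}.

Section~\ref{sec:prelim} fixes the terminology and states the results
we quote. The selection lemma is proved in Section~\ref{sec:select}
and used in Section~\ref{sec:frame} to build the frame.
Section~\ref{sec:stop} contains the probabilistic tool, which is
applied twice in Section~\ref{sec:dom}. Section~\ref{sec:connect}
completes the proof for maximum degree at most 5, and
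Section~\ref{sec:line} deduces Theorem~\ref{t:main} and its
corollaries. We discuss the remaining case in
Section~\ref{sec:conclusion}. Proofs end with $\square$, and proofs of
claims inside them with $\triangle$.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and loopless, and parallel edges are allowed. A
\emph{cut} is the set of edges between the two \emph{sides} of a
partition of the vertex set into two parts. If the minimum degree is
at least 3 and a nonempty set $A$ induces a forest, then at least
$|A|+2$ edges leave $A$.

A graph is \emph{$K$-tame} if its degrees lie in $\{3,4,5\}$, its
girth is at least $K$, and every cut of size $d<K$ has a side with at
most $d$ vertices. Up to the end of Section~\ref{sec:connect}, $G$ is
a $K$-tame graph and \emph{$K$ is sufficiently large in terms of all
  other parameters}. A quantity is \emph{bounded} if it has a bound
independent of $K$ and $G$. Thus any set of vertices of bounded
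diameter induces a forest, and two vertices are joined by at most one
path of bounded length. We use these facts freely.

A \emph{dart} is an edge directed from its \emph{tail} to its
\emph{head}. A vertex is \emph{ahead} of a dart $f$ if it is the end
of a path of bounded length starting with $f$. An edge or dart is
ahead of $f$ if both its ends are.

Let $N$ be a subgraph of $G$. Its \emph{branch vertices} are those of
degree at least 3 in $N$. A \emph{segment} is a path in $N$ that joins
two branch vertices and contains no other. The \emph{core} of $N$ is
obtained by repeatedly deleting vertices of degree at most 1. A
subgraph or vertex set is \emph{$r$-dense} if every vertex of $G$ is
within distance $r$ of it. We say that $N$ is \emph{$c$-convex} if it
contains every path of length at most $c$ with both ends in $N$. The
core of a $c$-convex subgraph is $c$-convex. Distances are measured in
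$G$ unless stated otherwise.

\begin{observation}\label{o:convex}
  Let $N$ be $c$-convex, where $c\geq 6$.
  \begin{enumerate}[\quad(i)]
  \item Every path of length $c$ disjoint from $N$ has a vertex at
    distance at least $c/3$ from $N$.
  \item Let $c'\leq c/2$, and add to $N$ some paths of bounded length,
    pairwise at distance more than $c'$. Suppose that each vertex of
    such a path $P$ within distance $c'$ of $N$ is joined to $N$ by a
    shortest path contained in $P$. Then the resulting graph is
    $c'$-convex.
  \end{enumerate}
\end{observation}
\begin{proof}
  (i) By convexity, a vertex outside $N$ at distance less than $c/3$
  from $N$ has only one neighbour that is not farther from $N$. Along
  a path consisting of such vertices, the distance to $N$ therefore
  falls and then rises, so the path is shorter than $2c/3$.

  (ii) Suppose that $v\in V(P)$ and $z\in V(N)$ are at distance at
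  most $c'$. A subpath of $P$ of length at most $c'$ joins $v$ to some
  $q\in V(N)$, and the shortest path from $q$ to $z$ lies in $N$. The
  union of these paths contains the shortest path from $v$ to $z$. The
  other pairs of vertices are immediate.
\end{proof}

A \emph{route} to an $r$-dense set $S$ is a path formed as follows. It
starts with a given dart whose tail is not in $S$. It is prolonged
arbitrarily, without backtracking, as long as the last step increased
the distance to $S$. After that, it follows a shortest path to $S$.
Every such dart starts a route, of length at most $2r+2$. Any vertex
of a route that is closer to $S$ than the first vertex lies on the
final shortest path.

We use the Local Lemma~\cite{EL} in the following standard form.

\begin{lemma}\label{l:lll}
  Consider finitely many events, each determined by some members of a
  family of independent random variables. Suppose that, for each
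  event, the probabilities of the events sharing a variable with it
  (itself included) sum to at most $1/4$. Then with positive
  probability no event occurs.
\end{lemma}

We also need the following three results.

\begin{theorem}[Fleischner~\cite{Fle}]\label{t:fle}
  Every bridgeless graph of minimum degree at least 3 has a spanning
  subgraph in which all degrees are even and positive.
\end{theorem}

\begin{theorem}[Garamv\"olgyi et al.~\cite{GJKV}]\label{t:rigid}
  Every $10tk(k+1)$-connected simple graph has $t$ edge-disjoint
  spanning subgraphs that are generically rigid in $\mathbb R^k$.
  Consequently, its $k$-dimensional rigidity matroid has $t$ disjoint
  bases, and every base forms a $k$-connected spanning subgraph.
\end{theorem}

\begin{theorem}[Morgenstern~\cite{Mor}]\label{t:exp}
  There are 4-regular Ramanujan graphs of arbitrarily large girth. In
  such a graph, at least $|A|/4$ edges leave any set $A$ containing at
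  most half of the vertices.
\end{theorem}

\section{The Selection Lemma}
\label{sec:select}

Let $M$ be a matroid on a finite set $A$, with closure operator $\cl$,
and let $M'$ be another matroid. Suppose that each $a\in A$ is
assigned a nonempty set $S_a$ of at most $q$ elements of $M'$. Call
$B\subseteq A$ \emph{free} if the sets $S_a$ ($a\in B$) are disjoint
and their union is independent in $M'$.

\begin{lemma}[Selection Lemma]\label{l:select}
  Suppose that whenever the rank of $Y\subseteq A$ is less than the
  rank of $M$ by $j\geq1$, there is a free set of more than $2q(j-1)$
  elements outside $\cl(Y)$. Then $M$ has a free base.
\end{lemma}
\begin{proof}
  With $r'$ denoting the rank in $M'$, put
  \[
    \nu(B)=\sum_{a\in B}|S_a|-r'\Bigl(\bigcup_{a\in B}S_a\Bigr).
  \]
  Thus $B$ is free if and only if $\nu(B)=0$. Say that $a\notin B$ is
  \emph{free over} $B$ if $\nu(B+a)=\nu(B)$. By submodularity, $a$ is
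  then free over every subset of $B$.

  Any free set $F$ with more than $q|B|$ elements has an element that
  is free over $B$. Otherwise each $S_a$ ($a\in F$) would add at most
  $|S_a|-1$ to the rank of $\bigcup_{b\in B}S_b$, which gives
  $\sum_{a\in F}|S_a|\leq q|B|+\sum_{a\in F}(|S_a|-1)$.

  Suppose there is no free base. A \emph{chain} consists of a largest
  free independent set $I$ of $M$ and a sequence
  $a_1,y_1,\dots,y_{j-1},a_j$, where the $y_i$ are distinct elements
  of $I$ and
  \begin{enumerate}[\quad(C1)]
  \item $a_i\notin\cl(I-y_1-\dots-y_{i-1})$,
  \item $a_i$ is free over $\{a_1,y_1,\dots,a_{i-1},y_{i-1}\}$,
  \item $y_i$ is not free over $I-y_i+a_1+\dots+a_i$.
  \end{enumerate}
  Chains with $j=1$ exist by the assumption. Let
  $\nu_i=\nu(I+a_1+\dots+a_i)$, and choose a chain for which
  $(\nu_1,\dots,\nu_j,\infty)$ is lexicographically least. Write
  $B=I+a_1+\dots+a_{j-1}$.

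  \step{Case 1}{$a_j$ is not free over $B$.}

  Some $y_j\in I-y_1-\dots-y_{j-1}$ is not free over $B+a_j-y_j$. If
  not, the removal of all these elements would change neither $\nu(B)$
  nor $\nu(B+a_j)$, contrary to (C2). The rank of $I-y_1-\dots-y_j$
  falls short of the rank of $M$ by at least $j+1$, so there is a free
  set of more than $2qj$ elements outside its closure. One of them,
  $a_{j+1}$, is free over $\{a_1,y_1,\dots,a_j,y_j\}$. The extended
  chain contradicts our choice.

  \step{Case 2}{$a_j$ is free over $B$.}

  By the maximality of $I$, we have $a_j\in\cl(I)$. By (C1), the
  circuit in $I+a_j$ contains some $y_i$; take the least such $i$. The
  set $I'=I-y_i+a_j$ is free and independent, and
  \[
    \cl(I'-y_1-\dots-y_h)=\cl(I-y_1-\dots-y_h)\qquad(0\leq h<i).
  \]
  For $h\leq i$ we have
  \[
    \nu(I'+a_1+\dots+a_h)=\nu(I-y_i+a_1+\dots+a_h)\leq\nu_h,
  \]
  with strict inequality for $h=i$ by (C3). Let $h$ be the first index
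  with strict inequality. For $g<h$, the element $y_i$ is free over
  the rest of $I+a_1+\dots+a_g$, so (C3) for $y_g$ remains true after
  $y_i$ is removed. Hence $I'$ and $a_1,y_1,\dots,a_h$ form a chain,
  which again contradicts our choice.
\end{proof}

If every set is independent in $M'$, then `free' simply means that the
sets $S_a$ are disjoint. This is the case used in the next section.

\section{Frames}
\label{sec:frame}

The goal of this section is a subgraph which is sparse locally, but
highly connected on a large scale.

\begin{proposition}\label{p:frame}
  For all $\rho,k\geq3$ there are $r\geq\rho$ and $\lambda$ such that
  $G$ has a subgraph $N$ with the following properties:
  \begin{enumerate}[\quad(F1)]
  \item $N$ is $\rho$-convex,
  \item all degrees in $N$ are 2 or 3, and its branch vertices are
    pairwise at distance more than $\rho$,
  \item every cut of $N$ of size less than $k$ has a side with at most
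    $\lambda$ vertices,
  \item every path of length $\lambda$ in $G$ contains a \emph{clear}
    vertex: a vertex $v$ such that the ball of radius $10r$ around $v$
    contains no branch vertex of $N$, and all its vertices are within
    distance $r$ of $N$.
  \end{enumerate}
\end{proposition}

We call such a subgraph a \emph{frame}. The first lemma ignores
connectivity.

\begin{lemma}\label{l:first}
  For every $c\geq3$ there is $r_0\geq c$ such that $G$ has a
  $c$-convex subgraph $N_0$ with all degrees 2 or 3, whose branch
  vertices form an $r_0$-dense set and are pairwise at distance more
  than $c$, and whose segments have length at most $r_0$.
\end{lemma}
\begin{proof}
  Let $m$ be large in terms of $c$, and put $h=4cm$. Take a maximal
  set of \emph{centres} pairwise at distance more than $4h$. At each
  centre, independently, grow a random tree called a \emph{hub}. Two
  branches leave the centre, every branch splits in two at the depths
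  $4c,8c,\dots,h-4c$, and the growth ends at depth $h$. All steps are
  chosen uniformly among those leading away from the centre. A hub has
  $n=2^m$ leaves.

  For each vertex at distance $h$ from a centre, fix in advance a
  route to the set of centres whose first step leads away from that
  centre. The routes from the leaves of one hub end at distinct other
  centres. Cut each of them at its first vertex in the hub of its
  destination, and call it \emph{good} if this vertex has depth less
  than $2c$.

  Given the hub they start from, these routes fail to be good
  independently, each with probability at most $2^{1-2c}<1/16$. The
  probability that fewer than $n/2$ are good is thus at most
  $2^n16^{-n/2}=2^{-n}$. This event depends only on hubs whose centres
  are within distance $10h$. Since $n=2^m$ and $h=4cm$,
  Lemma~\ref{l:lll} allows us to fix the hubs so that each starts at
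  least $n/2$ good routes.

  A \emph{link} is a path of length at most $16h+4$ between different
  hubs such that:
  \begin{itemize}
  \item its inner vertices lie in no hub,
  \item only its first $c+1$ and last $c+1$ vertices are within
    distance $c$ of a hub,
  \item its ends are at distance more than $c$ from the branch
    vertices of the hubs.
  \end{itemize}
  Good routes are links. At most $q=(16h+5)5^{c+1}$ vertices lie
  within distance $c$ of a link.

  \begin{claim}\label{cl:links}
    For every set $J$ of hubs, there are $6q|J|$ links, each with an
    end in a hub of $J$, that are pairwise at distance more than $2c$.
  \end{claim}
  \begin{claimproof}
    Suppose that a maximal family of this kind is smaller, and let $W$
    be the set of vertices within distance $3c+1$ of its members. Then
    $|W|=O_c(m^2|J|)<n|J|/4$. Remove the last $c+1$ vertices from each
    good route starting in $J$. By the maximality of the family, each
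    shortened route meets $W$. More than $n|J|/4$ of them start
    outside $W$, so two of these enter $W$ for the first time at the
    same vertex. Their initial parts contain a path between two
    leaves, which lie in different hubs because of the girth. This
    path is a link and can be added to the family, a contradiction.
  \end{claimproof}

  Consider the triples $(H,i,P)$, where $H$ is a hub,
  $i\in\{1,2,3\}$, and $P$ is a link with an end in $H$. Let $M$ be
  the partition matroid that allows one triple for each pair $(H,i)$.
  Assign to a triple the set of vertices within distance $c$ of $P$.
  By Claim~\ref{cl:links} and Lemma~\ref{l:select}, we can choose
  three links for each hub, all pairwise at distance more than $2c$.

  The union of the hubs and the chosen links is $c$-convex and has
  maximum degree 3, and its branch vertices are pairwise at distance
  more than $c$. Let $N_0$ be its core. It contains all the chosen
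  links. Every hub contains a branch vertex of $N_0$, and no segment
  contains two links. Thus $r_0=21h$ will do.
\end{proof}

The second lemma obtains connectivity by adding paths that lie as far
apart as we like.

\begin{lemma}\label{l:tie}
  For all $r,c,k$ there is $s$ with the following property. Let $Z$ be
  an $r$-dense subgraph of $G$ of maximum degree at most 3 whose
  components have at least $s$ vertices. Then there are paths, called
  \emph{ties}, such that:
  \begin{enumerate}[\quad(i)]
  \item each tie consists of an edge and shortest paths from its two
    ends to $Z$,
  \item the ties are pairwise at distance more than $c$,
  \item the union of $Z$ and the ties is connected, and each of its
    cuts of size less than $k$ has a side with at most $5sk(2r+1)$
    vertices.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $s=10tk(k+1)$, where $t$ is large in terms of $r$ and $c$. By
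  repeatedly cutting off subtrees of spanning trees, partition $Z$
  into connected \emph{pieces} with between $s$ and $5s$ vertices. Fix
  a forest of shortest paths from all vertices to $Z$. The \emph{cell}
  of a piece consists of the vertices whose path ends in that piece.
  Cells are connected and have bounded size. Contracting them yields a
  simple graph $G^*$.

  This graph is $s$-connected. Suppose that the removal of fewer than
  $s$ cells disconnects it. As $G$ is tame, the cells of some
  remaining component have a union $A$ of bounded size. Then $A$
  induces a tree and more than $s$ edges leave it. Two of these end in
  the same cell and close a cycle of bounded length, a contradiction.

  Each edge $a$ of $G^*$ determines a path as in (i), using the fixed
  forest. Let $S_a$ be the set of vertices within distance $c$ of this
  path. Both $|S_a|$ and the number of sets $S_b$ meeting $S_a$ are at
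  most some $q=q(r,c)$. Let $M$ be the $k$-dimensional rigidity
  matroid of $G^*$. If the rank of a set is less than the rank of $M$
  by $j$, then at least $tj$ edges lie outside its closure, by
  Theorem~\ref{t:rigid}. Among these we can greedily find $tj/q\geq2qj$
  edges $a$ with disjoint sets $S_a$. Lemma~\ref{l:select} gives a
  $k$-connected spanning subgraph of $G^*$ whose paths satisfy (ii).
  These are the ties.

  Consider a cut of size less than $k$ in the union. For each of its
  edges inside a piece, discard that piece. For each of its edges in a
  tie, discard the piece at one end of the tie. Fewer than $k$ pieces
  are discarded, so all the others lie on one side of the cut. The
  other side is contained in the discarded pieces and the ties ending
  in them. This proves (iii).
\end{proof}

A tie may end next to a branch vertex of $Z$, which (F2) does not
allow. We therefore apply Lemma~\ref{l:tie} twice, the first time only
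to get rid of the branch vertices of $N_0$.

\begin{proof}[Proof of Proposition~\ref{p:frame}]
  Take $N_0$ and $r_0$ from Lemma~\ref{l:first} with $c=2\rho$. Put
  $r=11r_0$, let $s$ be given by Lemma~\ref{l:tie} for $(r,100r,k)$,
  and set
  \[
    \lambda_1=5sk(2r+1),\qquad c_1=2\lambda_1+s+1000r,\qquad
    \lambda=3c_1.
  \]
  Every component of $N_0$ contains a cycle, so Lemma~\ref{l:tie}
  applies to $N_0$ with the parameters $(r_0,c_1,2)$. Call the
  resulting ties \emph{old}. Their union with $N_0$ is bridgeless,
  since the small side of a bridge would be a forest containing a
  vertex of degree 1. Suppressing the vertices of degree 2 and using
  Theorem~\ref{t:fle}, we find in this union a subgraph $C$ with
  positive even degrees that contains all branch vertices of $N_0$.

  Let $Z$ be the union of those segments of $N_0$ that lie in $C$ and
  contain no end of an old tie. It has maximum degree at most 2. It is
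  $2\rho$-convex, because segments of $N_0$ are longer than $2\rho$.
  Every branch vertex of $N_0$ at distance more than $r_0$ from the
  old ties has degree 2 in $Z$. Since every path of length $10r_0$ has
  a vertex at distance more than $2r_0$ from the old ties, $Z$ is
  $r$-dense.

  If a component of $Z$ is a path, each of its ends is within distance
  $r_0$ of an old tie. If these ties differ, the path has length at
  least $c_1-2r_0\geq s$. If they coincide, the path forms a cycle
  with a bounded number of edges outside $Z$, so it is again long.
  Hence Lemma~\ref{l:tie} applies to $Z$ with the parameters
  $(r,100r,k)$. Let $Z'$ be the union of $Z$ and these \emph{new}
  ties, and let $N$ be the core of $Z'$.

  Observation~\ref{o:convex}(ii) gives (F1). A new tie is either an
  edge of $Z$ or longer than $2\rho$, which gives (F2). Part (iii) of
  Lemma~\ref{l:tie} shows that $Z'$ is not a tree, and it gives (F3).

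  Each pendant tree deleted from $Z'$ has at most $\lambda_1$ vertices
  and contains an end of a path of $Z$. It therefore lies within
  distance $\lambda_1+r_0$ of an old tie. By the choice of $c_1$, any
  path of length $\lambda$ has a subpath of length $900r$ at distance
  more than $11r$ from all the deleted vertices. This subpath has a
  vertex at distance more than $10r$ from the new ties, and that
  vertex is clear.
\end{proof}

\section{The Stopping Lemma}
\label{sec:stop}

Let $H_0$ be a subgraph of $G$, and let some vertices be designated as
\emph{stops}, including all vertices of degree 1 in $H_0$. Let $f$ be
a dart of $H_0$. An \emph{$a$-diversion at $f$} is a change of the
subgraph and of the set of stops such that:
\begin{itemize}
\item it affects only edges and vertices ahead of $f$ and within
  distance $a$ of $f$,
\item afterwards, all vertices of degree 1 are still stops,
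\item afterwards, $f$ starts a path of length at most $a$ in the
  subgraph that ends at a stop and whose inner vertices have degree 2.
\end{itemize}
Diversions at darts more than $10a$ apart can be performed together.

\begin{lemma}[Stopping Lemma]\label{l:stop}
  For every $a$ there is $L$ with the following property. Suppose that
  some darts of $H_0$, called \emph{candidates}, are each given an
  $a$-diversion. Suppose also that every directed path of length $a$
  in $H_0$ without stops contains a candidate. Then we can perform the
  diversions at some candidates, pairwise more than $10a$ apart, so
  that in the resulting subgraph $H$ every dart starts a path of
  length at most $L$ to a stop.
\end{lemma}
\begin{proof}
  Give each dart of $G$ an independent uniformly random bit. A
  candidate is \emph{active} if its bit is 1 and all other darts
  within distance $10a$ have bit 0. Let $H$ be obtained by performing
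  the diversions at the active candidates. The edges of $H$ at a
  vertex $v$, and whether $v$ is a stop, depend only on the bits
  within distance $12a$ of $v$.

  Fix a cyclic order of the edges at each vertex of $G$. A \emph{left
    walk} is a walk in $H$ with no inner stop that always continues
  along the next edge of $H$ in this order. A \emph{right walk} uses
  the previous edge instead. These walks do not backtrack, they can be
  prolonged until they reach a stop, and the reverse of a left walk is
  a right walk.

  Suppose that a given path of bounded length, ending with a dart $e$,
  is a left walk. The \emph{window} of $e$ consists of the darts ahead
  of $e$ whose distance from its head is more than $12a$ and at most
  $50a$. Our supposition does not depend on the bits in the window.
  Fix all the other bits.

  Some choice of the bits in the window makes the walk stop within
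  $33a$ further steps. To see this, first set them all to 0. Then $H$
  agrees with $H_0$ ahead of $e$ at distances between $14a$ and $48a$.
  If the walk does not stop within $31a$ steps, it traverses a
  candidate $f$ between steps $30a$ and $31a$. Now set the bit of $f$
  to 1. This makes $f$ active and changes the status of no other
  candidate. The walk still arrives at $f$, and then stops within $a$
  steps.

  The window has size bounded in terms of $a$, and the same reasoning
  applies to right walks. Hence there is $\gamma=\gamma(a)>0$ such
  that, for bounded $j$, a given dart starts a left (or right) walk of
  length more than $33aj+1$ with probability at most $(1-\gamma)^j$.

  Define a bad event for each directed path $P$ of length $L$ and each
  assignment of the bits within distance $12a$ of $P$ that makes $P$ a
  left walk. The event is that these bits take the assigned values. It
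  involves $O_a(L)$ bits. The events for which a given dart is the
  $i$-th dart of $P$ are mutually exclusive. Each of them implies that
  this dart starts a left walk, or its reverse starts a right walk, of
  length at least $L/2$. Consequently, the events sharing a bit with a
  given event have total probability
  \[
    O_a(L^2)\,(1-\gamma)^{L/(66a)-2}.
  \]
  For large $L$, this is at most $1/4$. By Lemma~\ref{l:lll}, the bits
  can be chosen so that there is no left walk of length $L$.
\end{proof}

\section{A dominating subgraph with large components}
\label{sec:dom}

Call a vertex \emph{heavy} if its degree is at least 4. In this
section and the next, we assume that the heavy vertices form an
$R$-dense set.

\begin{proposition}\label{p:dom}
  For all $R$ and $k\geq3$ there is $\mu$ such that, for any $t$ and
  sufficiently large $K$, the graph $G$ has edge-disjoint subgraphs
  $N'$ and $X$ with the following properties:
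  \begin{enumerate}[\quad(D1)]
  \item all degrees in $N'$ are 2 or 3, and every cut of $N'$ of size
    less than $k$ has a side with at most $\mu$ vertices,
  \item every edge of $G$ has an end in $X$, and every vertex of $N'$
    outside $X$ is a branch vertex of $N'$,
  \item every vertex of odd degree in $X$ lies in $N'$,
  \item every component of $X$ contains at least $t$ vertices of $N'$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Put $\rho=1000(R+1)$, and let $N$ be a frame, with $r$ and $\lambda$
  as in Proposition~\ref{p:frame}. Fix a maximal matching $M_0$ of
  $G$.

  Every dart starts a path of length at most $2R+2$ that ends at a
  heavy vertex and has no heavy inner vertex. Indeed, after walking
  $R+1$ steps beyond the head, the nearest heavy vertex is still ahead
  of the dart. Fix one such path for each dart and call it the
  \emph{spur} of the dart.

  \step{Step 1}{Labelling.}

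  Let $N'$ be any $(\rho/5)$-convex subgraph with all degrees 2 or 3
  and no adjacent branch vertices. We label the edges outside $N'$ by
  $1$, $0$ or $*$, meaning that the edge must be used, must not be
  used, or may be used. A vertex is \emph{covered} if it is incident
  with a 1-edge.

  An \emph{exit} is a dart outside $N'$ whose tail lies in $N'$. Each
  exit starts a path of length at most $2R+2$, its \emph{stalk}, which
  is of one of two kinds.
  \begin{itemize}
  \item An \emph{anchor} is the spur of the exit, and its last vertex
    is a \emph{knot}. Its edges, and three more edges at the knot, are
    labelled 1. All other edges at its vertices outside $N'$ are
    labelled 0.
  \item An \emph{inlet} has inner vertices of degree 3. Its edges are
    labelled $*$, and the third edge at each inner vertex is labelled
    1. Its first vertex is a \emph{port}.
  \end{itemize}
  The inlets will be specified in Step 2, in such a way that every
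  port also starts an anchor. All other stalks are anchors.

  Let $U$ consist of the vertices of $N'$ and of the stalks, except
  for the last vertex of each inlet. Complete the labelling as
  follows, making all choices according to a fixed ordering of the
  edges.
  \begin{enumerate}[\quad(L1)]
  \item Suppose that $uv$ is a 0-edge with $u\in U$ and $v\notin U$.
    At each neighbour $v'\neq u$ of $v$, give the label 1 to one edge
    other than $vv'$.
  \item Call a vertex \emph{spare} if it is outside $U$ and so far
    incident with no 0-edge or 1-edge. Take the edges of $M_0$ with
    both ends spare, and extend them greedily to a maximal matching on
    the spare vertices. Label this matching 1.
  \item Label all the remaining edges outside $N'$ by $*$.
  \end{enumerate}

  An edge added in (L2) has an end whose partner in $M_0$ is not
  spare. Hence, at distance more than 5 from $U$, the labelling is
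  \emph{standard}: 1 on $M_0$ and $*$ elsewhere. By convexity and the
  girth assumption, the affected regions ahead of different darts
  leaving $U$ are disjoint, mutually nonadjacent trees. The labelling
  of each such tree depends only on the label of its dart. It is
  standard if that label is $*$ and the dart is not in $M_0$.

  The labelling has two properties:
  \begin{enumerate}[\quad(P1)]
  \item every edge of $G$ has a covered end,
  \item a vertex outside $N'$ has either at least two $*$-edges, or no
    $*$-edge and an even number of 1-edges.
  \end{enumerate}
  For (P1), the only uncovered vertices of $U$ are branch vertices of
  $N'$ without exits, and their neighbours are covered. So are the
  neighbours of a vertex $v$ as in (L1). All other uncovered vertices
  are spare, and no two of them are adjacent by (L2). Property (P2) is
  clear for vertices of $U$, and any other vertex has at most one edge
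  not labelled $*$.

  \step{Step 2}{Ports.}

  Start with the labelling for $N'=N$ without inlets. Let $H_0$ be the
  graph of its $*$-edges, with no stops. It is disjoint from $N$ and,
  by (P2), has no vertex of degree 1. A dart $f$ of $H_0$ is a
  candidate if its tail is at distance at least $\rho/3$ from $N$ and
  at most $\rho$ from a clear vertex. Such a dart is not in $M_0$. By
  (F4) and Observation~\ref{o:convex}(i), every directed path of
  length $\lambda+\rho+1$ in $H_0$ contains a candidate.

  We define the diversion at $f$. Let $p$ be the end of the spur of
  $f$; its distance from $N$ exceeds $\rho/5$. Take two routes from
  $p$ to $N$ that start with different edges outside the spur, and add
  their union, an \emph{ear}, to $N$. Make the reversed spur an inlet
  with port $p$, make $p$ a stop, and recompute the labelling. As $p$
  is heavy, it has another exit, which starts an anchor.

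  By the definition of a clear vertex, the routes have length at most
  $2r+2$ and end far from the branch vertices of $N$. By
  Observation~\ref{o:convex}(ii), the enlarged graph is
  $(\rho/5)$-convex. So the new labelling is defined. It differs from
  the old one only ahead of $f$, within a bounded distance, and in its
  graph of $*$-edges the inlet leads from $f$ to $p$ through vertices
  of degree 2. Thus we have an $a$-diversion for a bounded
  $a\geq\lambda+\rho+1$.

  Apply Lemma~\ref{l:stop}. From now on, let $N'$ be the union of $N$
  and the chosen ears, with the corresponding labelling. For some
  bounded $L_1$, it has the following property:
  \begin{enumerate}
  \item[(P3)] every dart labelled $*$ starts a path of at most $L_1$
    edges, all labelled $*$, that ends at a port.
  \end{enumerate}
  The ears are disjoint, so (F3) gives (D1) with
  $\mu=\lambda+(\lambda+k)(4r+4)$.

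  \step{Step 3}{Knots.}

  Take all the 1-edges. For each vertex outside $N'$ of odd degree,
  add modulo 2 a path of $*$-edges from it to a port; such a path
  exists by (P2) and (P3). We obtain a subgraph $X_0$ with even
  degrees outside $N'$. Let its stops be the knots and the vertices of
  $N'$. A dart $f$ of $X_0$ is a candidate if its tail is at distance
  at least $\rho/15$ from $N'$. By Observation~\ref{o:convex}(i),
  every directed path of length $\rho$ in $X_0$ without stops contains
  a candidate.

  To define the diversion at $f$, let $z$ be the end of the spur of
  $f$. Continue the spur by a route from $z$ to $N'$, and call the
  whole path $P$. It has bounded length, since $N'$ is
  $(\lambda+r)$-dense. Its last dart is the reverse of an exit $e$.
  The vertex $z$ is at distance at least $60(R+1)$ from $N'$, so $P$
  comes closer than that only along its final shortest path. In
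  particular, $P$ does not enter the regions affected by the stalks of
  other exits.

  Discard the stalk of $e$ and use the reverse of $P$ in its place.
  Give the label 1 to the edges of $P$ and to two more edges at $z$,
  and the label 0 to all other edges at inner vertices of $P$. Then
  apply (L1)--(L3) ahead of $f$. The vertex $z$ becomes a knot, whose
  anchor is the reversed route. If the old stalk had a knot, that
  vertex ceases to be one. Properties (P1) and (P2) hold ahead of $f$
  for the same reasons as before.

  Ahead of $f$, add the new 1-edges to $X_0$ and remove the new
  0-edges. The inner vertices of $P$ now have degree 2, except that
  $z$ has degree 4. Some other vertices outside $N'$ may acquire odd
  degree. They lie ahead of $f$, within distance $2R+7$ of $P$. By
  (P2), we can walk from each of them along $*$-edges, always moving
  away from $P$. Beyond the relabelled region, (P3) continues this
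  walk to a port. Adding these paths modulo 2 restores the parities.

  All these changes take place ahead of $f$ and within a bounded
  distance, so we have an $a$-diversion for a bounded $a\geq\rho$. Let
  $X$ be the subgraph given by Lemma~\ref{l:stop}, without isolated
  vertices. It satisfies (D3). It also satisfies (D2), because
  diversions preserve domination and every vertex of $N'$ with an exit
  starts an anchor.

  It remains to check (D4). In $X$, every knot has degree 4, the inner
  vertices of anchors have degree 2, and every dart starts a path of
  bounded length to a stop. Thus every component of $X$ contains a
  knot. Leave a knot along an edge outside its anchor, and follow such
  a path to the first stop. If this stop lies in $N'$, we have arrived
  along an inlet, since an anchor can only be entered at its ends. The
  stop is then a port, and we continue along one of its anchors. In
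  either case we reach a knot after a bounded number of steps, and we
  can leave it along a new edge outside its anchor.

  Repeating this, we obtain a path in the component with any
  prescribed bounded number of knots. Their anchors have bounded
  length, so enough knots give $t$ distinct vertices of $N'$ in the
  component.
\end{proof}

\section{Connecting the components}
\label{sec:connect}

We now use the edges of $N'$ to join the components of $X$ and to
correct the parities.

\begin{proposition}\label{p:tame}
  For every $R$ there is $K$ such that every $K$-tame graph whose
  heavy vertices form an $R$-dense set has a dominating closed trail.
\end{proposition}
\begin{proof}
  Apply Proposition~\ref{p:dom} with $k=2^{33}$ and $t=k\mu(\mu+1)$.
  By (D1) and the girth assumption, $N'$ is a subdivision of a
  connected cubic graph $\Gamma$, and its segments have at most
  $\mu+1$ edges.

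  A \emph{connector} is a path in $N'$ with both ends in $X$ and no
  inner vertex in $X$. By (D2), it is either an edge or a pair of
  edges at a branch vertex. Divide the components of $X$ arbitrarily
  into $p\geq2$ nonempty classes. Call a connector \emph{crossing} if
  its ends lie in different classes, and let $E^*$ be the set of edges
  of the crossing connectors.

  \setcounter{claim}{0}
  \begin{claim}\label{cl:many}
    At least $pk/4$ segments meet $E^*$.
  \end{claim}
  \begin{claimproof}
    Each component of $N'-E^*$ meets at most one class. Call a
    component \emph{large} if it has more than $\mu$ vertices. Its
    complement in $N'$ contains at least $t$ vertices of another
    class, so by (D1) at least $k$ edges leave it. In particular, it
    contains a branch vertex. Each segment therefore accounts for at
    most two incidences between large components and the edges leaving
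    them. If at least $p/2$ classes meet large components, the claim
    follows.

    Otherwise, at least $p/2$ classes meet at least $t/\mu=k(\mu+1)$
    components each, by (D4). Every component is incident with an edge
    of $E^*$, and a segment accounts for at most $2(\mu+1)$ such
    incidences. The claim follows again.
  \end{claimproof}

  \begin{claim}\label{cl:free}
    There are $4p$ disjoint crossing connectors such that the removal
    of their edges leaves $N'$ connected.
  \end{claim}
  \begin{claimproof}
    Among the segments given by Claim~\ref{cl:many}, choose greedily
    at least $pk/2^{30}=8p$ that are pairwise at distance at least 25
    in $\Gamma$. For each, take a crossing connector sharing an edge
    with it. Let $Y$ be the set of these connectors and $E(Y)$ the set
    of their edges.

    Every nonempty cut of $N'$ contained in $E(Y)$ has at least 16
    edges. Otherwise, by (D1), one of its sides induces a forest. A
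    component $T$ of this forest has at most 13 branch vertices of
    $N'$, so all the edges leaving $T$ belong to a single connector.
    There are at least two such edges, so $T$ is a path that forms a
    cycle with this connector. The cycle has bounded length, a
    contradiction.

    It follows that $N'-E(Y)$ has at most $2|E(Y)|/16\leq|Y|/4$
    components. Restoring at most $|Y|/4$ connectors makes it
    connected, and the remaining ones are as required.
  \end{claimproof}

  The connectors form a multigraph on the set of components of $X$,
  and it is connected by Claim~\ref{cl:free}. Let $M$ be its cycle
  matroid. Let $M'$ be the cographic matroid of $N'$, and assign to
  each connector its edge set, so that $q=2$. If the rank of a set is
  less than the rank of $M$ by $j$, then the elements outside its
  closure are the crossing connectors for a division into $j+1$
  classes. By Claim~\ref{cl:free} and Lemma~\ref{l:select}, there is a
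  set $B\subseteq E(N')$ such that both $X+B$ and $N'-B$ are
  connected.

  By (D3), all the vertices of odd degree in $X+B$ lie in $N'$. Pair
  them up, join the pairs by paths in $N'-B$, and let $J$ be the sum
  of these paths modulo 2. Then $X+B+J$ has even degrees. By (D2),
  every edge of $G$ has an end in $X$, so $X+B+J$ is connected and
  dominating. An Euler tour of it is the desired trail.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{sec:line}

It remains to remove the bound on the degrees. Graphs in this section
are no longer assumed to be tame.

\begin{lemma}\label{l:reduce}
  For every $K'$ there is $K$ such that every cyclically
  $K$-edge-connected graph $G$ of minimum degree at least 3 arises
  from a $K'$-tame graph $G'$ by contracting disjoint connected
  subgraphs consisting of heavy vertices.
\end{lemma}
\begin{proof}
  Put $k=4K'$, $D=7k$, $K_1=5k+kD$ and $K=100DK_1$. Call a vertex
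  \emph{big} if its degree $d$ exceeds $D$. Replace each big vertex by
  a graph from Theorem~\ref{t:exp} of girth at least $K$, large enough
  for the $d$ edges to be attached at vertices pairwise at distance at
  least $K$. Replace each vertex with $6\leq d\leq D$ by a path on
  $\lfloor(d-2)/2\rfloor$ vertices, attaching the edges so that all
  degrees become 4 or 5. The \emph{gadget} of a vertex is the graph
  replacing it, or the vertex itself if $d\leq5$. Let $G'$ be the
  resulting graph.

  We show that every cut of $G'$ of size less than $k$ has a side
  inducing a forest. In the gadget of each big vertex, call the
  vertices on the smaller side \emph{exceptional}. By
  Theorem~\ref{t:exp}, there are fewer than $4k$ of them in all. Let
  $S$ be the set of vertices of $G$ that are not big and whose gadgets
  meet both sides, so $|S|<k$. Divide the other vertices of $G$ into
  sets $A$ and $B$, according to the side that contains the
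  non-exceptional vertices of their gadgets.

  At most $K_1$ edges leave each of the sets $A$, $B$, $A\cup S$ and
  $B\cup S$. If both $A\cup S$ and $B\cup S$ contained cycles, then
  $A$ and $B$ would induce forests, and $G$ would have at most
  $3K_1<K$ edges. So we may assume that $A\cup S$ induces a forest
  $T$, and then $|A\cup S|\leq K_1$.

  Suppose that $A$ has a big vertex. Choose one, $v$, such that at
  most one branch of $T$ at $v$ contains another big vertex. Each edge
  at $v$ starts a path through $T$ to $B$, and these paths are
  edge-disjoint. All but at most $k$ of them have no inner vertex that
  is big or in $S$. These lift to edge-disjoint paths in $G'$, fewer
  than $4k$ of which have an exceptional end. The rest cross the cut,
  which is impossible as $D-5k\geq k$.

  Thus $A$ has no big vertex, and the corresponding side of the cut
  has at most $DK_1+4k<K$ vertices. A cycle on this side is too short
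  to meet the gadget of a big vertex, so it would yield a cycle in
  $T$. Hence this side induces a forest.

  A side inducing a forest has fewer vertices than the cut has edges.
  Finally, a cycle of length $g<K'$ in $G'$ would be left by at most
  $3g<k$ edges. The rest of $G'$ would then be a forest on at most
  $3g$ vertices, and $G'$ would have fewer than $K$ edges. So $G'$ is
  $K'$-tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $K'$ be given by Proposition~\ref{p:tame}, and take $K$ and $G'$
  from Lemma~\ref{l:reduce}. The heavy vertices of $G'$ form an
  $R$-dense set, so $G'$ has a dominating closed trail. Contracting
  the gadgets turns it into a dominating closed trail of $G$. By the
  theorem of Harary and Nash-Williams~\cite{HNW}, a graph with at
  least three edges has such a trail if and only if its line graph is
  hamiltonian.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:five} and~\ref{c:cubic}]
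  If $L(G)$ has minimum degree at least 5, then every edge of $G$ has
  a heavy end, and Theorem~\ref{t:main} applies with $R=1$.

  In Corollary~\ref{c:cubic}, the contracted edges become heavy
  vertices, which form an $R$-dense set. Any cut separating two cycles
  of $G/F$ separates two cycles of $G$, and $G/F$ retains at least two
  thirds of the edges. So Theorem~\ref{t:main} applies to $G/F$ when
  $K$ is large.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that, at large cyclic edge-connectivity, an arbitrarily
thin but evenly spread supply of vertices of degree at least 4 is
enough for the conclusion of Conjecture~\ref{conj:t}. The conjecture
itself remains open. So does its restriction to minimum degree 5, as
our method does not handle small cuts that separate cycles.

The next natural target is a cubic graph of large cyclic
edge-connectivity. Sections~\ref{sec:select}--\ref{sec:stop} apply to
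such a graph without change, and the argument of
Section~\ref{sec:connect} needs only the conclusion of
Proposition~\ref{p:dom}. Heavy vertices were used solely as knots and
ports, which make each component of $X$ meet the frame many times. In
a cubic graph, a component of $X$ meets the frame at most twice, so a
substitute for knots would have to be found.

Our constant $K$ is enormous, and we have not tried to reduce it. Can
it be chosen independently of $R$? A positive answer, if it also
covered graphs without heavy vertices, would give a dominating cycle
in every cubic graph of sufficiently large cyclic edge-connectivity.

\end{document}
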